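# The pre-log of noncoherent SIMO Rayleigh fading channels with arbitrary correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the capacity pre-log of the noncoherent single-input multiple-output (SIMO) Rayleigh fading channel for every space-time correlation, in both the block-fading and the stationary model. For block fading we remove the general-position hypothesis of Riegler et al. and determine the capacity up to a bounded term. For stationary fading we prove a formula in terms of the matrix spectral density. With $R$ i.i.d. receive antennas it equals $\min\{1,R\mu\}$, where $\mu$ is the measure of the set on which the Doppler spectral density vanishes.

## 1. Model, previous work and results

The channel is
$$Y_k=\sqrt\rho\,x_kH_k+W_k\in\mathbb C^R,\qquad k\in[n]=\{1,\dots,n\}.$$
The fading $H=(H_1,\dots,H_n)$ is a zero-mean circularly symmetric Gaussian vector with covariance $K$. The $W_k$ are i.i.d. $\mathcal{CN}(0,I)$, and $x,H,W$ are independent. Neither terminal knows $H$. Put
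$$C_n(\rho)=\frac1n\sup I(x;Y),$$
under either the average constraint $\mathbb E\|x\|^2\le n$ or the peak constraint $|x_k|\le1$. We prove lower bounds under the peak constraint and upper bounds under the average constraint, so all results hold for both.

### Block fading

Here $n=L$ is fixed, blocks are independent, and the pre-log is $\chi=\lim_{\rho\to\infty} C_L(\rho)/\log\rho$. In the *standard model*, the $R$ antennas fade independently, each with covariance $\mathbf Q\mathbf Q^*$. The matrix $\mathbf Q\in\mathbb C^{L\times Q}$ has rank $Q$ and no zero row.

For $R=1$, Liang and Veeravalli [6] proved $\chi=1-Q/L$. Extending [2], Riegler et al. [1] proved
$$C_L(\rho)\ge\min\{1-1/L,\;R(1-Q/L)\}\log\rho-O(1)\tag{1}$$
under *Property (A)*: there is a set of $\min\{\lceil (QR-1)/(R-1)\rceil,L\}$ rows of $\mathbf Q$, any $Q$ of which are independent.

Yang et al. [3] proved that the coefficient in (1) is always an upper bound on $\chi$; see also [4]. They expected this bound to be loose without Property (A). Their bound for the branch $R(1-Q/L)$ also leaves a gap of order $\log\log\rho$. Koliander et al. [5] treat generic antenna-dependent correlations, also with several transmit antennas.

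Our first theorem covers every covariance, including correlation across antennas. For $A\subseteq[L]$ let
$$r(A)=\operatorname{rank}\operatorname{Cov}\big((H_k)_{k\in A}\big).$$
We assume $r(\{k\})\ge1$ for all $k$, since other slots contain only noise and can be deleted. Call slot $k$ *free* if $r(\{k\})+r([L]\setminus\{k\})=r([L])$.

**Theorem 1.** Let $\kappa$ be the number of free slots, and let
$$D=\min_{\mathcal P}\Big\{L-|\mathcal P|+\sum_{A\in\mathcal P}r(A)-r([L])\Big\},\tag{2}$$
where $\mathcal P$ ranges over the partitions of $[L]$ into nonempty sets. Then, as $\rho\to\infty$,
$$L\,C_L(\rho)=D\log\rho+\kappa\log\log\rho+O(1).$$

In the standard model $r(A)=R\operatorname{rank}\mathbf Q_A$, where $\mathbf Q_A$ consists of the rows indexed by $A$. The two terms in (1) come from the two trivial partitions.

**Corollary 2.** In the standard model:

(a) $\chi=1-1/L$ if and only if $R\big(\sum_{A\in\mathcal P}\operatorname{rank}\mathbf Q_A-Q\big)\ge|\mathcal P|-1$ for every partition $\mathcal P$.

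(b) If $\mathbf Q$ consists of the columns of the $L$-point Fourier matrix indexed by $S\subseteq\mathbb Z_L$, then
$$L\chi=\min_{b\mid L}\Big\{L-\frac Lb+R\Big(\frac Lb\,|S\bmod b|-|S|\Big)\Big\}.$$

For example, $L=8$, $S=\{0,2,4\}$ and $R=2$ give $\chi=3/4$. This lies strictly between the single-antenna value $5/8$ and the upper bound $7/8$ of [3].

### Stationary fading

Now let $(H_k)_{k\in\mathbb Z}$ be stationary, with
$$\mathbb E[H_kH_l^*]=\int_{\mathbb R/\mathbb Z}e^{2\pi i(k-l)\theta}\,F(d\theta).$$
Let $f$ be the density of the absolutely continuous part of the matrix measure $F$. As in [8], capacity is defined through $C_n(\rho)$ with $n\to\infty$ at fixed $\rho$.

For $R=1$ and the peak constraint, Lapidoth [8] proved that the pre-log is the Lebesgue measure of $\{f=0\}$. As recorded in [2, 4], the available SIMO bounds did not decide even whether additional receive antennas can increase it.

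**Theorem 3.** Let $C(\rho)$ denote either $\liminf_n C_n(\rho)$ or $\limsup_n C_n(\rho)$. For every spectral measure $F$,
$$\lim_{\rho\to\infty}\frac{C(\rho)}{\log\rho}=\min\Big\{1,\;\operatorname{rank}\mathbb E[H_0H_0^*]-\int\operatorname{rank}f(\theta)\,d\theta\Big\}.$$
In particular, for $R$ i.i.d. unit-variance fading processes whose spectral density vanishes on a set of measure $\mu$, the pre-log is $\min\{1,R\mu\}$.

Thus two antennas attain the coherent pre-log $1$ whenever the Doppler spectrum occupies at most half of the band. This contradicts the formula stated in [9], which gives $\mu$ in this situation.

Theorem 3 does not follow from Theorem 1, because the limits in $n$ and $\rho$ are taken in the opposite order.

### Sources of ideas

The use of Bézout's theorem to bound output entropy comes from [5], and the log-uniform input comes from [7]. Lemma 6 is a rank formula of Dilworth-truncation type, closely related to results of Lovász [10], Bernstein [11] and Antolini, Dewar and Tanigawa [12]. We give a direct proof and then develop an infinite-dimensional counterpart. The counterpart uses von Neumann dimension and the polynomial kernel vectors of Kronecker's theory of matrix pencils.

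### Notation

Logarithms are natural and $\rho\ge3$. We write $\mathsf H$ for discrete entropy and $\mathsf h$ for differential entropy.

For a scalar sequence $d$ and a vector sequence $g$, put $dg=(d_kg_k)_k$. Define the linear maps
$$M_g:d\mapsto dg,\qquad \Delta_d:g\mapsto dg.$$
The indicator sequence of a set $A$ is $1_A$. We often use $\det(I+XY)=\det(I+YX)$ and the Gaussian maximum-entropy bound.

## 2. Two bounds valid for every covariance

**Lemma 4.** Let the $x_k$ be i.i.d. and uniform on $\{1/2\le|x|\le1\}$. There is a constant $c$, depending only on $R$, such that
$$I(x;Y)\ge\mathbb E\log\det\big(I+\rho M_H^*(I+\rho K)^{-1}M_H\big)-cn.$$

*Proof.* Write $H=K^{1/2}s$ with $s\sim\mathcal{CN}(0,I_{nR})$. Then $Y$ is a polynomial map of degree at most two in $\xi=(x,s,W)$. The $n+2nR$ coordinates of $\xi$ are independent, and each has density at most $1$. The complex Jacobian $J$ of this map satisfies
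$$JJ^*=\Sigma_x+\rho M_HM_H^*,\qquad \Sigma_x=I+\rho\Delta_xK\Delta_x^*.$$

Let $\psi$ be the density of $Y$. Choose a set $S$ of $nR$ coordinates of $\xi$, and fix the others. By Bézout's theorem, each value of $Y$ has at most $2^{nR}$ preimages $\xi_S$ at which the square submatrix $J_S$ is nonsingular. Change of variables therefore gives
$$\int\psi(Y(\xi))\,|\det J_S|^2\,d\xi_S\le2^{nR}.$$
Hence $\mathbb E[\psi(Y)|\det J_S|^2]\le2^{nR}$. Summing over $S$ by Cauchy–Binet yields
$$\mathbb E[\psi(Y)\det JJ^*]\le2^{n+3nR}.$$
By Jensen's inequality, $\mathsf h(Y)\ge\mathbb E\log\det JJ^*-(1+3R)n\log2$. Subtracting $\mathsf h(Y|x)=\mathbb E\log\det(\pi e\Sigma_x)$ gives
$$I(x;Y)\ge\mathbb E\log\det(I+\rho M_H^*\Sigma_x^{-1}M_H)-c'n,$$
where $c'$ depends only on $R$.

Since $1/2\le|x_k|$, we have $\Sigma_x\preceq4\Delta_x(I+\rho K)\Delta_x^*$. Also $\Delta_x^{-1}M_H=M_HX^{-1}$, where $X=\operatorname{diag}(x)$. Put $T=\rho M_H^*(I+\rho K)^{-1}M_H$. The last determinant is then at least
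$$\det\big(I+\tfrac14T^{1/2}X^{-1}(X^{-1})^*T^{1/2}\big)\ge4^{-n}\det(I+T),$$
where we used $|x_k|\le1$. ∎

For upper bounds we condition on the approximate input amplitudes. For deterministic $b\in[1,\infty)^n$ define
$$\Gamma(b)=\sup_u I(u;\,buH+W).$$
The supremum is over random $u$, independent of $(H,W)$, with $1/2\le|u_k|\le1$ for all $k$. The function $\Gamma$ is nondecreasing in each coordinate, because the receiver can attenuate any slot and add independent noise.

Given an input with $\mathbb E\|x\|^2\le n$, let $j_k$ be the least integer $j\ge0$ with $\sqrt\rho|x_k|\le2^j$. Put $a_k=2^{j_k}$. Since $a_k^2\le1+4\rho|x_k|^2$,
$$\sum_k\mathbb E a_k^2\le5n\rho.\tag{3}$$

**Lemma 5.** With this notation,
$$I(x;Y)\le\sum_k\mathsf H(j_k)+\mathbb E\,\Gamma(a)+\sum_k\log\det\big(I+\mathbb E[H_kH_k^*]\big).$$

*Proof.* We have $I(x;Y)\le\mathsf H(j)+I(x;Y|j)$. Condition on a value of $j$, and let $T=\{k:j_k\ge1\}$.

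Put $u_k=\sqrt\rho x_k/a_k$ on $T$ and $u_k=1$ elsewhere. This shows $I(x;Y_T)\le\Gamma(a)$. Moreover,
$$I(x;Y_{T^c}|Y_T)\le\mathsf h(Y_{T^c})-\mathsf h(W_{T^c}).$$
Since $\rho|x_k|^2\le1$ on $T^c$, the right side is at most the last sum in the statement. ∎

We will also use the standard bound
$$\mathsf H(N)\le2+\log(1+\mathbb E|N|)\tag{4}$$
for integer-valued $N$. It follows by separating the sign and comparing $|N|$ with a geometric variable.

## 3. Block fading

Constants in this section depend only on $K$, $L$ and $R$.

### 3.1 The rank formula

Let $V=\operatorname{ran}K$ and $V_A=1_AV$, so that $\dim V_A=r(A)$. Let $P$ be the orthogonal projection onto $V^\perp$. For $g\in V$ put
$$N(g)=\ker PM_g=\{d\in\mathbb C^L:dg\in V\}.$$

**Lemma 6.** We have $\max_{g\in V}\operatorname{rank}PM_g=D$. Moreover, (2) has a minimizer that is refined by every other minimizer.

*Proof.* For a partition $\mathcal P$, let $\mathcal A_{\mathcal P}\subseteq\mathbb C^L$ be the algebra of vectors constant on its blocks. Consider the linear map
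$$\mathcal A_{\mathcal P}\longrightarrow\Big(\bigoplus_{A\in\mathcal P}V_A\Big)\Big/V,\qquad d\mapsto dg+V.\tag{5}$$
Its kernel is $N(g)\cap\mathcal A_{\mathcal P}$, so
$$\dim\big(N(g)\cap\mathcal A_{\mathcal P}\big)\ge|\mathcal P|-\sum_{A\in\mathcal P}r(A)+r([L]).\tag{6}$$
Thus $m:=\min_{g\in V}\dim N(g)\ge L-D$.

Choose an open ball $\mathcal O\subseteq V$ on which $N(g)$ has dimension $m$ and a basis depending holomorphically on $g$. Define a partition $\mathcal P$ by putting $i$ and $j$ in the same block if $d_i=d_j$ for all $g\in\mathcal O$ and all $d\in N(g)$. Write $\mathcal A=\mathcal A_{\mathcal P}$. Then $N(g)\subseteq\mathcal A$ for $g\in\mathcal O$.

For $i,j$ in different blocks, $d_i-d_j$ is a nonzero holomorphic function of $g$ and the basis coefficients of $d$. These finitely many functions are simultaneously nonzero at some point. So there are $g^\circ\in\mathcal O$ and a holomorphic section $d(g)\in N(g)$ such that $d^\circ=d(g^\circ)$ takes distinct values on distinct blocks.

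Differentiate the relation $d(g)g\in V$ at $g^\circ$ in a direction $v\in V$. The derivative of $d$ lies in $\mathcal A$, so
$$d^\circ v\in U:=\mathcal Ag^\circ+V.$$
Also $d^\circ\mathcal Ag^\circ\subseteq\mathcal Ag^\circ$. Hence $d^\circ U\subseteq U$.

Every element of $\mathcal A$ is a polynomial in $d^\circ$. It follows that $U$ contains $V_A$ for every $A\in\mathcal P$. So (5) is onto at $g^\circ$, and (6) is an equality with left side $m$. This proves that $m=L-D$ and that $\mathcal P$ is a minimizer.

If $\mathcal P'$ is any minimizer, (6) forces $N(g)\subseteq\mathcal A_{\mathcal P'}$ for all $g\in\mathcal O$. Hence $\mathcal P'$ refines $\mathcal P$. ∎

### 3.2 Lower bound in Theorem 1

By Lemma 6, some $D\times D$ minor $q(s)$ of $PM_{K^{1/2}s}$ is a nonzero homogeneous polynomial; take $q=1$ if $D=0$. Every nonzero homogeneous polynomial satisfies $\mathbb E\log|q(s)|>-\infty$ for standard complex Gaussian $s$ [1, Proposition 1].

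Since $(I+\rho K)^{-1}\succeq P$, Lemma 4 and Cauchy–Binet give
$$I(x;Y)\ge\mathbb E\log\big(\rho^D|q(s)|^2\big)-cL=D\log\rho-O(1).\tag{7}$$

Let $T$ be the set of non-free slots. A slot $k$ is free exactly when $V_{\{k\}}\subseteq V$. Therefore
$$V=V_T\oplus\bigoplus_{k\notin T}V_{\{k\}},$$
and $dg\in V$ is equivalent to $1_Tdg\in V_T$. So the channel restricted to $T$ has the same maximal rank $D$, and (7) holds for $I(x_T;Y_T)$.

In each free slot, independently send $x_k=\sqrt{e^t/\rho}$ with $t$ uniform on $[0,\log\rho]$. Let $y$ be a component of $Y_k$ whose fading variance $\sigma^2$ is positive. Then
$$\log|y|^2-t=\log(e^{-t}+\sigma^2)+\log E,$$
where $E$ is a standard exponential variable. The right side has bounded second moment. Hence $\mathsf h(t|y)\le O(1)$, and $I(x_k;Y_k)\ge\log\log\rho-O(1)$.

By independence of the inputs,
$$I(x;Y)\ge I(x_T;Y_T)+\sum_{k\notin T}I(x_k;Y_k)\ge D\log\rho+\kappa\log\log\rho-O(1).$$

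### 3.3 Upper bound in Theorem 1

The next lemma shows that lowering the power in a non-free slot has a cost.

**Lemma 7.** Let $a\in[1,\beta]^L$. Then $\Gamma(a)\le D\log\beta^2+O(1)$. If $k$ is not free, then
$$\Gamma(a)\le D\log\beta^2-\log(\beta^2/a_k^2)+O(1).$$
The constants are uniform in $a$ and $\beta$.

*Proof.* Fix any $k$. Put $b_k=a_k$ and $b_i=\beta$ for $i\ne k$, and let $\lambda=\log(\beta^2/a_k^2)$. By monotonicity it suffices to bound $I(u;Z)$ for $Z=buH+W$. Define
$$\varphi(A)=\log\det\big(I+K^{1/2}\Delta_{b^21_A}K^{1/2}\big).$$

First we claim that
$$\varphi(A)=r(A)\log\beta^2-\big(r(A)-r(A\setminus\{k\})\big)\lambda+O(1).\tag{8}$$
Put $G_A=K^{1/2}\Delta_{1_A}K^{1/2}$, which has rank $r(A)$. In the semidefinite order, $K^{1/2}\Delta_{b^21_A}K^{1/2}$ is within a factor of two of $\beta^2G_{A\setminus\{k\}}+a_k^2G_A$. Each of $G_{A\setminus\{k\}}$ and $G_A$ is within constant factors of the projection onto its range. The two ranges are nested, and diagonalizing the two projections together proves (8).

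Next we claim that, for any $i_0\in A$,
$$\mathsf h(Z_A)\le\varphi(A)+\sum_{i\in A\setminus\{i_0\}}\log b_i^2+O(1).\tag{9}$$
For $i\in A\setminus\{i_0\}$, round $u_i/u_{i_0}$ to the nearest point $\zeta_i$ of the square grid of mesh $1/b_i$. Put $\zeta_{i_0}=1$. Then $|\zeta_i|\le3$, and $\zeta_i$ takes $O(b_i^2)$ values. Moreover,
$$Z_i=u_{i_0}\zeta_ib_iH_i+E_i,\qquad |E_i|\le|H_i|+|W_i|.$$
Given $\zeta$, the second-moment matrix of $Z_A$ is therefore at most
$$2\Delta_{\zeta b}\operatorname{Cov}(H_A)\Delta_{\zeta b}^*+O(1)\,I.$$
Thus $\mathsf h(Z_A|\zeta)\le\varphi(A)+O(1)$. Adding $\mathsf H(\zeta)$ proves (9).

Since $|u_i|\ge1/2$, we also have $\mathsf h(Z|u)\ge\varphi([L])-O(1)$.

Take a minimizer $\mathcal P$ of (2), and let $B$ be its block containing $k$. Apply (9) to every block, choosing $i_0\ne k$ in $B$ if $|B|\ge2$. Together with (8), this gives
$$I(u;Z)\le\sum_{A\in\mathcal P}\mathsf h(Z_A)-\mathsf h(Z|u)\le D\log\beta^2-m_k\lambda+O(1),$$
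where
$$m_k=1_{\{|B|\ge2\}}+\big[r(B)-r(B\setminus\{k\})\big]-\big[r([L])-r([L]\setminus\{k\})\big].$$
By submodularity of rank, the first bracket is at least the second. So $m_k\ge0$ always, and $m_k\ge1$ if $|B|\ge2$. If $B=\{k\}$, the integer $m_k$ vanishes only when $k$ is free. ∎

Now take any admissible input, with $j$ and $a$ as in Lemma 5. Put $\beta=\max\{\sqrt\rho,a_1,\dots,a_L\}$. By (3) and Jensen's inequality,
$$0\le\mathbb E\log(\beta^2/\rho)\le\log(1+5L).$$
Let $\eta$ be the maximum of $\mathbb E\log(\beta^2/a_k^2)$ over non-free $k$, with $\eta=0$ if all slots are free. Lemma 7 gives
$$\mathbb E\,\Gamma(a)\le D\log\rho-\eta+O(1).$$

For non-free $k$ we have $\mathbb E|j_k-\lfloor\log_4\rho\rfloor|\le\eta+O(1)$. By (4), $\mathsf H(j_k)\le\log(1+\eta)+O(1)$. For free $k$, (3) and (4) give $\mathsf H(j_k)\le\log\log\rho+O(1)$. Lemma 5 now yields
$$I(x;Y)\le D\log\rho+\kappa\log\log\rho+L\log(1+\eta)-\eta+O(1).$$
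The function $L\log(1+\eta)-\eta$ is bounded above on $[0,\infty)$. This proves Theorem 1. ∎

### 3.4 Proof of Corollary 2

Part (a) follows from (2), since the one-block partition has value $L-1$.

In (b), the function $r$ is invariant under cyclic shifts. The coarsest minimizer of Lemma 6 is unique, so it is shift invariant. Its blocks are therefore the cosets of a subgroup of $\mathbb Z_L$, of some order $b$.

Two Fourier columns agree on this subgroup exactly when their indices agree modulo $b$, and distinct characters are linearly independent. So each coset $A$ has $\operatorname{rank}\mathbf Q_A=|S\bmod b|$. Substituting in (2) proves (b). ∎

## 4. Stationary fading

The case $H_0=0$ is trivial. Otherwise, project each output onto the range of $\mathbb E[H_0H_0^*]$. This discards only independent noise and does not change $\operatorname{rank}f$. We may therefore assume $\mathbb E[H_0H_0^*]\succ0$. Put
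$$\nu=R-\int\operatorname{rank}f(\theta)\,d\theta.$$
We must show that the pre-log is $\min\{1,\nu\}$. Let $K_n$ denote the covariance of $(H_1,\dots,H_n)$.

Write $\hat z(\theta)=\sum_kz_ke^{-2\pi ik\theta}$. Let $p(\theta)$ be the orthogonal projection onto $\ker f(\theta)$. In this section $P$ is the projection on $\ell^2(\mathbb Z;\mathbb C^R)$ defined by $\widehat{Pz}=p\hat z$.

For $z\in\ell^1$ we have $\mathbb E|\sum_kz_k^*H_k|^2=\int\hat z^*\,dF\,\hat z$. Hence
$$z\in\ell^1\ \text{ and }\ \sum_kz_k^*H_k=0\text{ a.s.}\quad\Longrightarrow\quad z\in\operatorname{ran}P.\tag{10}$$

### 4.1 Dimension per unit time

We work on the probability space of pairs $\omega=(g,v)$ of independent copies of the fading process, with time shift $\sigma$. A measurable, essentially bounded random operator
$$X:\ell^2(\mathbb Z;\mathbb C^a)\to\ell^2(\mathbb Z;\mathbb C^b)$$
is *covariant* if its blocks satisfy $X_{k+1,l+1}(\omega)=X_{kl}(\sigma\omega)$. For $a=b$ put $\tau(X)=\mathbb E\operatorname{tr}X_{00}$. Stationarity gives
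$$\tau(X^*X)=\sum_m\mathbb E\|X_{m0}\|_{\rm HS}^2=\tau(XX^*).$$

A random closed subspace $\mathcal X$ is covariant if its orthogonal projection is. Its *von Neumann dimension* $\operatorname{Dim}\mathcal X$ is $\tau$ of that projection. Kernels and range closures of covariant operators are covariant. So are orthogonal complements, intersections and closures of increasing unions of covariant subspaces. Put $\operatorname{rk}X=\operatorname{Dim}\overline{\operatorname{ran}X}$.

We use three standard facts.

- **(D1)** $\operatorname{Dim}$ is additive on orthogonal sums and vanishes only on the a.s. zero subspace. So nested subspaces of equal dimension coincide a.s.
- **(D2)** $\operatorname{Dim}\mathcal X=\operatorname{Dim}(\mathcal X\cap\ker X)+\operatorname{Dim}\overline{X\mathcal X}$.
- **(D3)** If the ordinary dimension of $\mathcal X$ is at most a constant, then $\mathcal X=0$ a.s.

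Facts (D1) and (D3) hold because all diagonal blocks of a covariant projection have the same expected trace. Fact (D2) follows from polar decomposition and $\tau(U^*U)=\tau(UU^*)$.

Write $X_n$ for the compression of $X$ to the indices in $[n]$.

**Lemma 8.** For every covariant $X$,
$$\lim_{\rho\to\infty}\lim_{n\to\infty}\frac{\mathbb E\log\det(I+\rho X_n^*X_n)}{n\log\rho}=\operatorname{rk}X.$$

*Proof.* For covariant $S$ and $T$, dominated convergence gives
$$\mathbb E\|(ST)_n-S_nT_n\|_{\rm HS}^2\le\|S\|_\infty^2\sum_m\min\{|m|,n\}\,\mathbb E\|T_{m0}\|_{\rm HS}^2=o(n).$$
By induction and Cauchy–Schwarz,
$$n^{-1}\mathbb E\operatorname{tr}\phi(X_n^*X_n)\to\tau(\phi(X^*X))$$
for every polynomial $\phi$. By uniform approximation this also holds for $\phi(s)=\log(1+\rho s)$.

Divide by $\log\rho$ and let $\rho\to\infty$. Dominated convergence gives $\tau(1_{(0,\infty)}(X^*X))=\operatorname{rk}X$. ∎

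### 4.2 Upper bound in Theorem 3

Revealing $H$ to the receiver gives $C_n(\rho)\le\log(1+\rho\,\mathbb E|H_0|^2)$. So the pre-log is at most $1$.

For the bound $\nu$, use Lemma 5 and put $b_k=\max\{a_k,\sqrt\rho\}$. Bounding the output entropy slot by slot, and using $b_k|u_k|\ge\sqrt\rho/2$ in the conditional entropy, we get
$$\Gamma(a)\le\Gamma(b)\le\sum_k\log\det\big(I+b_k^2\,\mathbb E[H_0H_0^*]\big)-\log\det(I+\rho K_n/4).$$
By (3), (4) and concavity, uniformly in $n$,
$$C_n(\rho)\le R\log\rho-\frac1n\log\det(I+\rho K_n/4)+\log\log\rho+O(1).$$

Let $X$ be the Fourier multiplier with symbol $\min(f,1)^{1/2}$, defined by functional calculus. Then $K_n\succeq(X^*X)_n\succeq X_n^*X_n$ and $\operatorname{rk}X=R-\nu$. Lemma 8 shows that the pre-log is at most $\nu$.

### 4.3 The stationary rank formula

Here $|g|$ denotes the sequence $(|g_k|)_k$.

**Proposition 9.** $\operatorname{rk}(PM_{g/|g|})=\min\{1,\nu\}$.

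*Proof.* For a sequence $e$ of nonzero vectors, define
$$\mathcal L(e)=\{y\in\ell^2(\mathbb Z;\mathbb C^R):y_k\in\mathbb Ce_k\text{ for all }k\},\qquad\mathcal N(e)=\mathcal L(e)\cap\ker P.$$
Put $\mathcal Z(g)=\mathcal L(g)^\perp\cap\operatorname{ran}P$ and $\delta=\operatorname{Dim}\mathcal N(g)$.

We have $\operatorname{Dim}\mathcal L(g)=1$ and $\operatorname{Dim}\operatorname{ran}P=\nu$. Also $\mathcal Z(g)$ is the orthogonal complement of $P\mathcal L(g)$ in $\operatorname{ran}P$. Hence
$$\operatorname{rk}(PM_{g/|g|})=1-\delta=\nu-\operatorname{Dim}\mathcal Z(g).$$
It suffices to show that $\delta=0$ or that $\mathcal Z(g)=0$ a.s.

**Step 1: finitely supported vectors.** Suppose $\operatorname{ran}P$ contains a nonzero finitely supported $z$. After a shift, its support lies in $\{0,\dots,m\}$, with $z_0\ne0$ and $z_m\ne0$. Any element $cg$ of $\mathcal N(g)$ is orthogonal to all shifts of $z$, so
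$$\sum_{i=0}^m(z_i^*g_{k+i})\,c_{k+i}=0\qquad(k\in\mathbb Z).$$
Since $\mathbb E[H_0H_0^*]\succ0$, the first and last coefficients of this recurrence are a.s. nonzero for all $k$. Its solution space therefore has ordinary dimension at most $m$. By (D3), $\delta=0$.

From now on, assume that $\operatorname{ran}P$ contains no nonzero finitely supported vector.

**Step 2: a pencil of constant rank.** Put $w=1+|g|+|v|$, and define the covariant operators
$$A=PM_{g/w},\qquad B=PM_{v/w}.$$
For real $t$, the process $e=g+tv$ has the law of $\sqrt{1+t^2}\,g$. So $\operatorname{Dim}\mathcal N(e)=\delta$.

The operator $M_{e/w}$ is bounded and injective, and its range is dense in $\mathcal L(e)$. Thus $A+tB$ has range closure $\overline{P\mathcal L(e)}$, which has dimension $1-\delta$. By (D2),
$$\operatorname{Dim}\ker(A+tB)=\delta\qquad\text{for every real }t.\tag{11}$$
By (D1) and (D2), $M_{e/w}$ a.s. maps this kernel onto a dense subspace of $\mathcal N(e)$.

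Let $E(e)$ be the event that some $y\in\mathcal N(e)$ has $y_0\ne0$. The probability $\alpha=\mathbb P(E(g+tv))$ does not depend on $t$. By the density just proved, up to a null set,
$$E(g+tv)=\{\text{some }d\in\ker(A+tB)\text{ has }d_0\ne0\}.\tag{12}$$
For $t=0$, the same reasoning applies with the weight $1+|g|$ in place of $w$.

**Step 3: polynomial kernel vectors.** Let $\mathcal Q_N$ be the space of polynomials $d(t)=\sum_{i<N}d^{(i)}t^i$, with coefficients in $\ell^2(\mathbb Z)$, that satisfy $(A+tB)d(t)\equiv0$. It is a covariant subspace of $\ell^2(\mathbb Z;\mathbb C^N)$. Put $q_N=\operatorname{Dim}\mathcal Q_N$ and $q_0=0$. We claim that
$$q_N\ge(N+1)\delta-1.\tag{13}$$

Consider the polynomials of degree at most $N$ with $d(t)\in\ker(A+tB)$ for $t=0,1,\dots,N$. By Lagrange interpolation and (11), they form a space of dimension $(N+1)\delta$. Requiring the coefficient of $t^N$ to vanish lowers the dimension by at most $1$. For the remaining polynomials, $(A+tB)d(t)$ has degree at most $N$ and $N+1$ zeros, so it vanishes identically. This proves (13).

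The map $d\mapsto d^{(0)}$ sends $\mathcal Q_N$ into $\ker A$ and has kernel $t\mathcal Q_{N-1}$. So the closure of its image has dimension $q_N-q_{N-1}$. These images increase with $N$. By (13) their dimensions tend to $\delta=\operatorname{Dim}\ker A$. Consequently,
$$\Big\{d^{(0)}:d\in\bigcup_N\mathcal Q_N\Big\}\text{ is a.s. dense in }\ker A.\tag{14}$$

Comparing coefficients of $t$ gives $Bd^{(0)}=-Ad^{(1)}$. The range of $A$ is orthogonal to $\mathcal Z(g)$. So (14) implies
$$B(\ker A)\perp\mathcal Z(g)\quad\text{a.s.}\tag{15}$$

**Step 4: a zero–one law.** Let $E_*$ be the event that some $d\in\bigcup_N\mathcal Q_N$ has time-zero coordinate $d_0(t)\not\equiv0$. By (12) and (14), $E(g)\subseteq E_*$ a.s.

Exchanging $g$ and $v$ exchanges $A$ and $B$. This reverses the coefficients of the polynomials in $\mathcal Q_N$ and leaves $E_*$ unchanged. So $E(v)\subseteq E_*$ a.s. as well.

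A nonzero polynomial has finitely many roots. Hence, a.s. on $E_*$, the event $E(g+tv)$ occurs for all large integers $t$. Fatou's lemma gives $\mathbb P(E_*)\le\alpha$. Since $E(g)$ and $E(v)$ are independent,
$$2\alpha-\alpha^2=\mathbb P\big(E(g)\cup E(v)\big)\le\alpha.$$
Thus $\alpha\in\{0,1\}$. If $\alpha=0$, then $\delta=0$ and we are done.

**Step 5: the case $\alpha=1$.** By Step 2, stationarity and Fubini's theorem, almost every $g$ has two properties:

- For each $k$ there is $d\in\ker PM_{g/(1+|g|)}$ with $d_k\ne0$.
- Relation (15) holds for almost every $v$.

Fix such a $g$. Suppose that $z\in\mathcal Z(g)$ has $z_k\ne0$ for some $k$. Choose $d$ as above and put $c=d/(1+|g|)$. Then $c\in\ell^2$, $c_k\ne0$ and $cg\in\ker P$.

For almost every $v$, the sequence $cw=d+c|v|$ lies in $\ell^2$, and hence in $\ker A$. By (15), each $z'\in\mathcal Z(g)$ satisfies
$$\sum_i(\bar c_iz'_i)^*v_i=0\qquad\text{for almost every }v.$$
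Since $\bar cz'\in\ell^1$, (10) gives $\bar cz'\in\operatorname{ran}P$. Each entry $\bar c_iz_i'$ is still orthogonal to $g_i$. So $\mathcal Z(g)$ is invariant under multiplication by $\bar c$.

Only finitely many $i$ have $|c_i|\ge|c_k|$. In particular, $J=\{i:c_i=c_k\}$ is finite. Choose a polynomial $\phi$ with $\phi(\bar c_k)=1$ that vanishes at all other values $\bar c_i$ of modulus at least $|c_k|$. By dominated convergence,
$$\phi(\bar c)\,(\bar c/\bar c_k)^m z\longrightarrow1_Jz\quad\text{in }\ell^2\text{ as }m\to\infty.$$
So $1_Jz$ is a nonzero finitely supported element of $\mathcal Z(g)\subseteq\operatorname{ran}P$. This contradicts the assumption made after Step 1. Hence $\mathcal Z(g)=0$ a.s. ∎

### 4.4 Lower bound in Theorem 3

Fix $\rho$ and put $G=(I+\rho K_n)^{-1}$. We first show that
$$\|P_n-P_nG\|_{\rm HS}=o(\sqrt n).\tag{16}$$

Redefine $p$ to be zero on a Lebesgue-null set carrying the singular part of $F$. Then $F(d\theta)\,p(\theta)=0$. Trigonometric polynomials are dense in $L^2(d\theta+\operatorname{tr}F)$. So for each $\varepsilon>0$ there is a matrix trigonometric polynomial $q$ with
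$$\int\|q-p\|_{\rm HS}^2\,d\theta\le\varepsilon^2,\qquad\int\operatorname{tr}(q^*\,dF\,q)\le\varepsilon^2.$$

Let $T$ be the Fourier multiplier with symbol $q$. Then $\|T_n-P_n\|_{\rm HS}^2\le n\varepsilon^2$. Since $T$ is banded, compression truncates only a bounded number of its columns. Hence
$$\operatorname{tr}(T_n^*K_nT_n)\le n\varepsilon^2+O_\varepsilon(1).$$
We have $0\preceq I-G\preceq I$ and $(I-G)^2\preceq\rho K_n$. Therefore
$$\|(I-G)P_n\|_{\rm HS}\le\varepsilon\sqrt n+\sqrt{\rho\,(n\varepsilon^2+O_\varepsilon(1))}.$$
Taking adjoints and letting $\varepsilon$ be arbitrarily small proves (16).

On $[n]$, factor $M_H=U\Lambda$, where $U=M_{H/|H|}$ is an isometry and $\Lambda=\operatorname{diag}|H_k|$. Let $\Lambda_0=\min(\Lambda,1)$. For every $S\succeq0$,
$$\det(I+\Lambda S\Lambda)\ge\det(I+\Lambda_0S\Lambda_0)\ge(\det\Lambda_0)^2\det(I+S).$$
Also $\mathbb E\log\min(|H_0|,1)>-\infty$, and $G\succeq G^2\succeq GP_n^2G$. Lemma 4 therefore gives
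$$C_n(\rho)\ge\frac1n\,\mathbb E\log\det(I+\rho Z^*Z)-c'',\qquad Z=P_nGU,$$
with $c''$ independent of $n$ and $\rho$.

Identify $H$ with $g$ and put $X=PM_{g/|g|}$, so that $X_n=P_nU$. By (16), $\|Z-X_n\|_{\rm HS}=o(\sqrt n)$ uniformly in $H$. Mirsky's inequality for ordered singular values states that
$$\sum_i\big(s_i(Z)-s_i(X_n)\big)^2\le\|Z-X_n\|_{\rm HS}^2.$$
The function $s\mapsto\log(1+\rho s^2)$ is $\sqrt\rho$-Lipschitz. So replacing $Z$ by $X_n$ changes the log-determinant by $o(n)$. Hence
$$\liminf_{n\to\infty}C_n(\rho)\ge\lim_{n\to\infty}\frac1n\,\mathbb E\log\det(I+\rho X_n^*X_n)-c''.$$

Divide by $\log\rho$ and let $\rho\to\infty$. By Lemma 8 and Proposition 9, the right side tends to $\min\{1,\nu\}$. Together with Section 4.2, this proves Theorem 3. ∎
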